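# Vortex core magnification in the free expansion of disc-shaped Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate with an axial vortex, released from a thin disc-shaped trap, is studied by solving the three-dimensional Gross-Pitaevskii equation asymptotically for large atom number. We prove that the column density converges to an explicit diffraction pattern, uniformly in space and up to infinite expansion time. The ratio of the core radius to the root mean square radius does not saturate at the ideal-gas value $0.282$ suggested by simulations of small condensates. For a singly quantized vortex it rises to $0.699\,L^{-1/4}$ and then falls to order $L^{-1/2}$, where $L=\ln(2\mu/\hbar\omega_\rho)$. In the flattest traps its final value is $0.476\,L^{-1/2}$. We also show that $\mu\ll\hbar\omega_z$ does not suffice for ballistic expansion. The relevant parameter is $(\mu/\hbar\omega_z)\ln(\omega_z/\omega_\rho)$, and the image is found for each finite value of it.

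## I. Introduction

Quantized vortices are among the clearest signatures of superfluidity in atomic gases. Their cores are usually too narrow to be imaged in the trap, so they are observed after a free expansion. The success of this method depends on how large the core becomes in comparison with the cloud.

Lundh, Pethick and Smith [1] measured this by the ratio $\rho_c/\rho_{\rm rms}$. Here $\rho_c$ is the distance from the axis at which the density first reaches $e^{-1}$ of its peak, and $\rho_{\rm rms}$ is the root mean square radius. They found variationally that the ratio grows after release from a spherical trap. Dalfovo and Modugno [2] applied the same definition to the column density and integrated the Gross-Pitaevskii (GP) equation for anisotropies $\lambda=\omega_z/\omega_\rho$ up to $2.5$. They concluded that in disc-shaped traps the ratio should quickly come close to the ideal-gas value $0.282$, with little dependence on the atom number $N$.

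Later simulations of flatter clouds showed that the core expands at a nonuniform rate [3], and variational calculations were extended to multiply charged vortices [4]. Seo, Choi and Shin [5] observed rings around the cores in an expanding quasi-2D gas. They reproduced them numerically by assuming that interactions vanish at release, and fitted the ring radius to a $\sqrt t$ law. To our knowledge, neither the largest nor the final value of the ratio has been determined for a large quasi-2D condensate, and the error of the ballistic assumption has not been bounded.

In the present work we obtain these results from the 3D equation and its exact stationary vortex state. Let $\mu$ be the chemical potential measured from $\hbar\omega_z/2$, and put

$$
\epsilon=\frac{\hbar\omega_\rho}{2\mu},\qquad \delta=\frac{\mu}{\hbar\omega_z},\qquad L=\ln\frac1\epsilon .
$$

We consider any sequence of condensates for which

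$$
\epsilon\to0,\qquad 2\delta L\to\eta\in[0,\infty). \tag{1}
$$

The gas is then quasi-2D, with a Thomas-Fermi radial profile. We find the column density and the time dependence of $\rho_c/\rho_{\rm rms}$. The largest value of the ratio tends to zero, but only as $[\ln(Na/a_z)]^{-1/4}$, where $a$ is the scattering length and $a_z=(\hbar/m\omega_z)^{1/2}$. The image is ballistic if and only if $\eta=0$.

Section II sets up the equation and derives the estimates that control its solution. The results are stated, proved and discussed in Sec. III.

## II. Asymptotic solution of the Gross-Pitaevskii equation

The order parameter obeys

$$
i\hbar\,\partial_t\Phi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V_{\rm ext}+g|\Phi|^2\Big]\Phi ,\qquad g=\frac{4\pi\hbar^2a}{m}>0,
$$

with $V_{\rm ext}=\frac m2(\omega_\rho^2\rho^2+\omega_z^2z^2)$ for $t<0$ and $V_{\rm ext}=0$ afterwards. The initial state has the lowest energy among states of $N$ atoms proportional to $e^{i\kappa\phi}$, with $\kappa\ge1$ fixed. It is smooth and rapidly decreasing, and its amplitude is positive off the axis. The solution is global and stays smooth and rapidly decreasing [6].

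Let $R=(2\mu/m\omega_\rho^2)^{1/2}$, $T=mR^2/\hbar$ and $\Lambda=\omega_zT=1/(2\delta\epsilon^2)$. We denote by $x$ the transverse position in units of $R$, and set

$$
r=|x|,\qquad s=t/T,\qquad b=(1+\Lambda^2s^2)^{1/2},\qquad \zeta=z/(a_zb),\qquad c=\sqrt{2\pi}.
$$

The scaling transformation [7], applied along $z$ only, reads

$$
\Phi=\Big(\frac{c\mu}{gb}\Big)^{1/2}\exp\Big[\frac{imz^2}{2\hbar b}\frac{db}{dt}-\frac i2\arctan\omega_zt\Big]\,v(x,\zeta,s).
$$

It gives exactly

$$
i\partial_sv=-\tfrac12\Delta v+\alpha\,hv+\gamma|v|^2v,\qquad \alpha=\frac{\Lambda}{b^2},\quad\gamma=\frac{c\delta\Lambda}{b}. \tag{2}
$$

From now on $\nabla$ and $\Delta$ act on $x$. The operator $h=\frac12(-\partial_\zeta^2+\zeta^2-1)$ annihilates $\chi=\pi^{-1/4}e^{-\zeta^2/2}$ and is at least $1$ on functions orthogonal to $\chi$. The initial state $v_0=u(r,\zeta)e^{i\kappa\phi}$ satisfies

$$
\big[-\epsilon^2\Delta+\delta^{-1}h+r^2-1+c|v_0|^2\big]v_0=0 . \tag{3}
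$$

The column density, in units of $c\mu a_z/g$, is $I(x,s)=\int|v|^2d\zeta$.

The symbol $\lesssim$ hides constants that depend only on $\kappa$ and $\eta$, and $\simeq$ means that the ratio of the two sides tends to $1$ in the limit (1). The accumulated coupling $\Gamma(s)=\int_0^s\gamma=c\delta\,\mathrm{arsinh}(\Lambda s)$ obeys

$$
\Gamma(1)\to c\eta,\qquad \Gamma(s)-\Gamma(s/L^3)\le 3c\,\delta\ln L\lesssim L^{-1/2}. \tag{4}
$$

Thus almost all of the coupling acts during a small initial fraction of the flight.

### Free propagation

For functions of $\zeta$, let $|f|_0$ be the $L^2$ norm and $|f|_1^2=\langle f,(1+h)f\rangle$. The 1D Sobolev inequality gives $\sup|f|\lesssim|f|_1$ and $|f\tilde f|_1\lesssim|f|_1|\tilde f|_1$. For functions of $(x,\zeta)$, let $\|F\|_p$, with $p\geq 2$, be the $L^p(d^2x)$ norm of $|F|_1$. The ordinary $L^2(d^2x\,d\zeta)$ norm is written $\|F\|_0$. We also need the Besov norm

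$$
\|F\|_B=\sup_{k\in2^{\mathbb Z}}k\,\|\Pi_kF\|_2 ,
$$

where $\Pi_k$ projects on transverse wave numbers in $[k,2k)$. It will stay bounded although the kinetic energy diverges.

The transverse propagator is $U(s)=e^{is\Delta/2}$. The linear part of Eq. (2) has the propagator $S(s,s')=U(s-s')\exp(-ih\int_{s'}^s\alpha)$, which preserves $\|\cdot\|_2$ and $\|\cdot\|_B$. Its axial factor preserves $|F|_0$ and $|F|_1$ at each $x$. Finally, we use the standard operator [6]

$$
\mathcal J=x+is\nabla=U(s)\,x\,U(-s)=is\,e^{ir^2/2s}\,\nabla\,e^{-ir^2/2s}.
$$

The last form shows that $\|\mathcal J(|F|^2F)\|_2\lesssim\|F\|_\infty^2\|\mathcal JF\|_2$.

The evolution of a pure phase vortex is known from the diffraction of light by a spiral phase plate [8]. One has $U(s)e^{i\kappa\phi}=P_\kappa(r^2/4s)e^{i\kappa\phi}$, where

$$
P_\kappa(X)=\sqrt{\pi X/2}\;e^{iX-i\kappa\pi/4}\big[J_{(\kappa-1)/2}(X)-iJ_{(\kappa+1)/2}(X)\big],\qquad P_\kappa(\infty)=1. \tag{5}
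$$

**Lemma 1.** *Let $F=f(r,\zeta)e^{i\kappa\phi}$ with $\|F\|_2<\infty$. Then*

$$
\|F\|_\infty\lesssim\|F\|_B\le\|\nabla F\|_2,\qquad \|F\|_\infty\lesssim s^{-1}\|\mathcal JF\|_2, \tag{6}
$$

$$
\||F|^2F\|_B\lesssim\|F\|_\infty^2\|F\|_B,\qquad \|(U(s)-1)F\|_2\lesssim\sqrt s\,\|F\|_B, \tag{7}
$$

$$
\|U(s)F\|_\infty\lesssim\min\Big\{\|F\|_B,\ \frac{\|xF\|_2}{s},\ \int_0^\infty|\partial_rf|_1dr\Big\}. \tag{8}
$$

*If $f$ is absolutely continuous and compactly supported in $r$, then*

$$
\|U(s)F-P_\kappa(r^2/4s)F\|_\infty\to0\quad\text{as }s\to0. \tag{9}
$$

*Proof.* Write $f$ as a Hankel integral of order $\kappa$. Since $\kappa\ge1$, we have $|J_\kappa(y)|\lesssim\min(y,y^{-1/2})$. By the Schwarz inequality, the shell $k$ contributes at most $C\min[kr,(kr)^{-1/2}]\,\|F\|_B$, and these terms have a bounded sum. This proves the first part of (6). Applying it to $e^{-ir^2/2s}F$ proves the second. (Related gains from a nonzero winding are used for Schrödinger maps [9].)

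For (7), let $F_<$ be a smooth low-pass part of $F$ with cutoff $k$. Then

$$
\|F-F_<\|_2\lesssim\|F\|_B/k,\qquad \|\nabla^2F_<\|_2\lesssim k\|F\|_B,\qquad \|F_<\|_\infty\lesssim\|F\|_\infty .
$$

Integration by parts gives $\|\nabla F_<\|_4^2\lesssim\|F_<\|_\infty\|\nabla^2F_<\|_2$. Hence $k^{-1}\|\nabla^2(|F_<|^2F_<)\|_2$ and $k\||F|^2F-|F_<|^2F_<\|_2$ are both $\lesssim\|F\|_\infty^2\|F\|_B$, which gives the first bound. The second follows from $\sum_k\min(1,sk^2)^2k^{-2}\lesssim s$.

The first two bounds in (8) follow from (6). For the third we use the boundary-wave idea of diffraction theory [10]. Take polar coordinates centered at $x$ in the Fresnel integral and integrate by parts:

$$
U(s)F(x)-F(x)=\int_0^{2\pi}\frac{d\beta}{2\pi}\int_0^\infty e^{iy^2/2s}\,\partial_yF(x+ye_\beta)\,dy , \tag{10}
$$

where $e_\beta=(\cos\beta,\sin\beta)$. Along a ray, $r$ is monotonic on at most two intervals and $\phi$ changes by at most $\pi$. The right side is therefore bounded by $2\int|\partial_rf|_1dr+\pi\kappa\sup|f|_1$.

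To prove (9), approximate $f-f(0)$ in the variation norm by smooth profiles that vanish near $r=0$ and are constant at large $r$. For these, $\partial_yF$ is bounded and of bounded variation, uniformly over rays, so (10) is $O(\sqrt s)$. Together with (5), this gives $U(s)F=F+f(0)(P_\kappa-1)e^{i\kappa\phi}+o(1)$. Finally, $[f(r)-f(0)](P_\kappa-1)\to0$ uniformly. ∎

### The trapped state

The local length and density scales of the initial state are

$$
\ell=\min\big(r+\epsilon,\ |1-r|+\epsilon^{2/3}\big),\qquad w=\min\big(1,\ |1-r|+\epsilon^{2/3}\big).
$$

They satisfy $\epsilon^2\lesssim w\ell^2$. For $\tau\in2^{\mathbb Z}$ let $D_\tau=\{\tau\le\ell<2\tau\}$. Each $D_\tau$ consists of at most three annuli, and $O(L)$ of the nonempty sets have $\tau\le1$. We call $F$ *regular* if

$$
\Big(\int_{D_\tau}|\nabla^jF|_1^2\,d^2x\Big)^{1/2}\lesssim\frac{\tau^{1-j}}{(1+\tau)^{4}},\qquad j=0,1,2. \tag{11}
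$$

A smooth partition of unity splits a regular $F$ into pieces $F_\tau$ with $k\|\Pi_kF_\tau\|_2\lesssim\min(k\tau,1/k\tau)$. Summing over $\tau$, one finds

$$
\|F\|_B+\|xF\|_2\lesssim1,\qquad \|\nabla F\|_2+\|\ell\Delta F\|_2\lesssim\sqrt L . \tag{12}
$$

**Lemma 2.** *The state $v_0$ is regular. With $n=|u|_0^2$ and $\psi=\langle\chi,u\rangle$, and for large $K$,*

$$
n\lesssim(1-r^2)_++\epsilon^2e^{-r}/w^2\lesssim w,\qquad |u-\psi\chi|_1^2\lesssim\delta w, \tag{13}
$$

$$
|\psi^2-(1-r^2)|\lesssim(K^{-1/2}+\delta^{1/2})\,w\qquad\text{for }K\epsilon\le r\le1-K\epsilon^{2/3}. \tag{14}
$$

*Moreover,*

$$
\|\nabla v_0\|_0^2\simeq2\pi(\kappa^2+\tfrac13)L,\qquad \int|u|_1^2\,|\partial_ru|_1^2\,d^2x=o(L). \tag{15}
$$

*Proof. Step 1: upper bound.* Either $\langle u,hu\rangle\ge n/2$ or $\psi^2\ge n/2$. In the second case Hölder's inequality gives $c\int u^4d\zeta\ge c'n^2$ with an absolute constant $c'>0$. Equation (3) thus implies

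$$
\tfrac12\epsilon^2\Delta n\ge\big[r^2-1+\min\big(c'n,(2\delta)^{-1}\big)\big]n .
$$

At the maximum of $n$ this gives $c'n\le1$, so the minimum equals $c'n$ everywhere.

On a disc of center $x_0$ and radius $\varrho$, put $\theta_0=1-|x-x_0|^2/\varrho^2$. At the maximum of $\theta_0^2n$ one has $\theta_0^2\Delta n/n\le6|\nabla\theta_0|^2-2\theta_0\Delta\theta_0\lesssim\varrho^{-2}$. Therefore

$$
n(x_0)\lesssim\max_{\rm disc}(1-r^2)_++\epsilon^2/\varrho^2 .
$$

Take $\varrho=w(x_0)/2$, and for $r\ge2$ compare with the supersolution $C\epsilon^2e^{-r}$. This proves the first part of (13).

*Step 2: axial profile.* Put $W=r^2-1+\epsilon^2\kappa^2/r^2$ and $\mathcal M=\delta^{-1}h+W+3cu^2$. Off the axis,

$$
(-\epsilon^2\Delta+\delta^{-1}h+W+cu^2)u=0,\qquad(-\epsilon^2\Delta+\mathcal M)\nabla u=-u\nabla W. \tag{16}
$$

For $\epsilon\lesssim r\le3$ we have $|\nabla^jW|\lesssim w\ell^{-j}$. For $r>3$, $W$ is positive and its derivatives only add powers of $r$ to the estimates below. These are absorbed by the exponential in (13).

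Let $\theta$ be a smooth cutoff on an annulus of width $\varrho$, where $\epsilon/\sqrt w\lesssim\varrho\lesssim\ell$. Test the two equations with $\theta^2u$ and $\theta^2\nabla u$, using $\mathcal M\ge\delta^{-1}h-Cw$. This gives

$$
\int\big(\epsilon^2|\nabla u|_0^2+\delta^{-1}|h^{1/2}u|_0^2\big)\lesssim w\!\int n,\qquad \int|h^{1/2}\nabla u|_0^2\lesssim\frac{\delta w^2}{\epsilon^2}\int n . \tag{17}
$$

In such local estimates the right side is taken over a slightly wider annulus. For $\varrho\sim\epsilon/\sqrt w$, the 1D Sobolev inequality in $r$ yields $|h^{1/2}u|_0^2\lesssim\delta w$.

On the disc $r\lesssim\epsilon$, apply the same tests to Eq. (3) and its gradient. The cubic terms again contribute with a positive sign, and (6) replaces the 1D inequality. This completes (13).

*Step 3: radial profile.* By (13), $u^2=\psi^2\chi^2+O(\sqrt\delta\,w)$ uniformly in $\zeta$. Since $u>0$, it follows that $c\langle\chi,u^3\rangle=\psi[\psi^2+O(\sqrt\delta\,w)]$. Projecting (16) on $\chi$ gives

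$$
\epsilon^2\Delta\psi/\psi=W+\psi^2+O(\sqrt\delta\,w).
$$

Take $x_0$ in the range (14) and a disc of radius $\varrho=\ell/\sqrt K$ around it. On this disc, $W=|x_0|^2-1+O(w/\sqrt K)$ and $\epsilon^2/\varrho^2\lesssim w/K$. Evaluation at the maximum of $\theta_0^2\psi$, as in Step 1, gives the upper bound in (14).

For the lower bound, let $\theta_1$ be the lowest Dirichlet eigenfunction of the disc. At the maximum $x_*$ of $\theta_1/\psi$ one has $\Delta\psi/\psi\ge\Delta\theta_1/\theta_1\ge-C/\varrho^2$. This bounds $\psi(x_*)$ from below, and $\psi(x_0)\ge\psi(x_*)$.

*Step 4: derivatives.* Fix $K$ large and write a real function of $\zeta$ as $f=f_0\chi+f_\perp$, with $f_\perp$ orthogonal to $\chi$. In the range (14), the inequality $f^2\ge\frac12f_0^2\chi^2-f_\perp^2$ gives

$$
3c\int u^2f^2d\zeta\ge\tfrac43(1-r^2)f_0^2-Cw|f_\perp|_0^2 .
$$

For $r\ge1+\epsilon^{2/3}$ we have $W\gtrsim w$, and in the two remaining layers $w\lesssim\epsilon^2/\ell^2$. In all cases, therefore,

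$$
\langle f,\mathcal Mf\rangle+C\epsilon^2\ell^{-2}|f|_0^2\gtrsim w|f|_1^2 . \tag{18}
$$

On an annulus of width $\tau\sim\ell$ we have $\int n\lesssim\tau^2$. Testing the second equation (16) again, now with (18) and the first bound (17), gives

$$
\int\big(\epsilon^2|\nabla^2u|_0^2+w|\nabla u|_1^2\big)\lesssim w .
$$

Differentiate once more and test with $\theta^4\nabla^2u$. For $Y=\|\theta^2\nabla^2u\|_2$ one obtains

$$
wY^2\lesssim w\tau^{-2}+\|\theta\nabla u\|_4^4 .
$$

The last term comes from the source $6cu\,\nabla u\otimes\nabla u$, since $u^2\lesssim w$. Integration in $r$ gives $\|\theta\nabla u\|_\infty^2\lesssim(\tau^{-1}+Y)/r$, and $1/r\lesssim w/\tau$. Hence $Y^2\lesssim\tau^{-2}+Y/\tau$, so $Y\lesssim1/\tau$.

On the disc $r\lesssim\epsilon$, Eqs. (3) and (13) bound $(-\epsilon^2\Delta+\delta^{-1}h)v_0$ in $\|\cdot\|_\infty$. The usual interior estimate applies with constants independent of $\delta$, because $h\ge0$ commutes with $\Delta$. This proves (11).

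*Step 5: kinetic energy.* Let $A_0=(1-r^2)_+^{1/2}\chi e^{i\kappa\phi}$. Discard the $O(\ln L)$ annuli with $r\lesssim L\epsilon$ or $|1-r|\lesssim L\epsilon^{2/3}$, and the tail $r\gtrsim3$. By (11) they contribute $O(\ln L)$.

On each remaining annulus, (13) and (14) give $\|v_0-A_0\|_2=o(\tau)$, uniformly. Interpolation with the bound on second derivatives gives $\|\nabla(v_0-A_0)\|_2=o(1)$ there. We may thus replace $v_0$ by $A_0$ in both integrals (15), with an error $o(L)$. In the first, the circulation contributes $2\pi\kappa^2L$ and the edge contributes $\pi\ln\epsilon^{-2/3}$. The second is bounded for $A_0$. ∎

### The expansion

We first switch off the transverse motion. Let $V$ solve, separately at each $x$,

$$
i\partial_sV=\alpha\,hV+\gamma|V|^2V,\qquad V(0)=v_0,\qquad0\le s\le1 .
$$

The function $V_*=\psi\chi e^{i\kappa\phi}\exp[-i\Gamma(s)\psi^2\chi^2]$ carries the logarithmic phase familiar from the 1D cubic Schrödinger equation [11]. It solves the equation for $V$ up to the residual $\alpha hV_*$. Since $h\chi=0$, we have $|hV_*|_1\lesssim\Gamma(s)$, and

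$$
\int_0^1\alpha\Gamma\,ds\le c\delta\int_0^\infty\frac{\mathrm{arsinh}\,y}{1+y^2}\,dy\lesssim\delta .
$$

Gronwall's inequality, (4) and (13) then give $\|V-V_*\|_\infty\lesssim\sqrt\delta$. Define

$$
A_\Gamma=(1-r^2)_+^{1/2}\,\chi\,e^{i\kappa\phi}\exp[-i\Gamma(1-r^2)\chi^2].
$$

By Lemma 2, uniformly for $s\le1$,

$$
\sup_{r\ge K\epsilon}|V(s)-A_{\Gamma(s)}|_1\to0\qquad\text{whenever }K\to\infty. \tag{19}
$$

Gronwall's inequality for $V$ and its $x$ derivatives gives

$$
|V|_1\lesssim|v_0|_1,\qquad|\nabla V|_1\lesssim|\nabla v_0|_1,\qquad|\nabla^2V|_1\lesssim|\nabla^2v_0|_1+|\nabla v_0|_1^2 .
$$

The last term is controlled on each annulus by the 2D inequality $\|F\|_4^2\lesssim\|F\|_2\|\nabla F\|_2$, applied to $\theta\nabla v_0$. Thus $V(s)$ is regular, uniformly in $s$.

We now restore the transverse motion.

**Lemma 3.** *For all $s\ge0$,*

$$
\|v\|_B+\|\mathcal Jv\|_2+(1+s)\|v\|_\infty\lesssim1,\qquad\|\nabla v\|_2\lesssim\sqrt L . \tag{20}
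$$

*For $s\le1$, with $d=v-V$ and $s_1=s/L^3$,*

$$
\|d\|_2\lesssim\sqrt s,\qquad\|\ell d\|_2\lesssim s\sqrt L, \tag{21}
$$

$$
\|v(s)-S(s,s_1)V(s_1)\|_\infty\lesssim L^{-1/2}. \tag{22}
$$

*Proof.* By (8) and (12), there is a constant $M_0$ with $\|S(s,s')V(s')\|_\infty\le M_0$ for $0\le s'\le s\le1$. Consider the largest initial subinterval of $[0,1]$ on which $\|v\|_\infty\le M_0+1$. There (20) follows from Duhamel's formula, (7), (12) and Gronwall's inequality, because $\Gamma(1)\lesssim1$.

Subtract the Duhamel formulas for $v$ and $V$. The two propagators differ by the factor $U(s-s')$, so (7) gives

$$
\|d(s)\|_2\lesssim\sqrt s\,\Big(\|v_0\|_B+\int_0^s\gamma\,\||v|^2v\|_B\Big)+\int_0^s\gamma\,\|d\|_2 .
$$

This proves the first bound (21). Next, $d$ satisfies

$$
i\partial_sd=-\tfrac12\Delta d+\alpha hd+\gamma(|v|^2v-|V|^2V)-\tfrac12\Delta V .
$$

As $|\nabla\ell|\le1$, we get $\partial_s\|\ell d\|_2\lesssim\gamma\|\ell d\|_2+\|\nabla d\|_2+\|\ell\Delta V\|_2$. The last two terms are $O(\sqrt L)$, and the second bound follows.

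By (4), (6) and (7), $\|v(s)-S(s,s_1)v(s_1)\|_\infty\lesssim L^{-1/2}$. It remains to show that $d(s_1)$ cannot focus. Let $\theta$ be a cutoff equal to $1$ for $|1-r|\le L^{-2}$ and to $0$ for $|1-r|\ge2L^{-2}$. The third bound (8) and the Schwarz inequality give

$$
\|U(s-s_1)\,\theta d(s_1)\|_\infty\lesssim L^{-1}\|\nabla d(s_1)\|_2+L\|d(s_1)\|_2\lesssim L^{-1/2}.
$$

On the support of $1-\theta$ we have $r\lesssim L^2\ell$. The second bound (8) then gives

$$
\|U(s-s_1)(1-\theta)d(s_1)\|_\infty\lesssim L^2\|\ell d(s_1)\|_2/s\lesssim L^{-1/2}.
$$

This proves (22). In particular $\|v\|_\infty\le M_0+o(1)$, so by continuity the subinterval is all of $[0,1]$.

For $s\ge1$, Eq. (6) and $\gamma\le c\delta/s$ give $\partial_s\|\mathcal Jv\|_2\lesssim\delta s^{-3}\|\mathcal Jv\|_2^3$. Since $\delta\to0$, the norm $\|\mathcal Jv\|_2$ stays bounded and

$$
\int_1^\infty\gamma\|v\|_\infty^2\,ds\lesssim\delta . \tag{23}
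$$

Gronwall's inequality extends the rest of (20) to all times. ∎

**Lemma 4.** *Uniformly for $s\ge0$, $\|\nabla v\|_0^2=\|\nabla v_0\|_0^2+o(L)$.*

*Proof.* By (23) the change after $s=1$ is $O(\delta L)$. For $s\le1$ we use a modulated energy, in the spirit of Ref. [12]. Put $\sigma=|v|^2-|V|^2$ and $E=\frac12\|\nabla v\|_0^2+\frac\gamma2\|\sigma\|_0^2$. With $j=\mathrm{Im}(\bar v\nabla v)$, the first term of $E$ has derivative $-\gamma\int j\cdot\nabla|v|^2$. The continuity equations for $v$ and $V$ then yield

$$
E'=-\gamma\int j\cdot\nabla|V|^2+\gamma\alpha\int\partial_\zeta\sigma\;\mathrm{Im}(\bar v\partial_\zeta v-\bar V\partial_\zeta V)+\tfrac12\gamma'\|\sigma\|_0^2 .
$$

The function $|V|^2$ is radial, so $|\nabla|V|^2|_0\lesssim|u|_1|\partial_ru|_1$. By (15) and (20), the first term is $\gamma\,o(L)$. The other two are $O[(\gamma\alpha+|\gamma'|)\|d\|_2^2]=O(\gamma)$, since $s\alpha\le1$ and $s|\gamma'|\le\gamma$. Integrate in $s$, and note that $\gamma\|\sigma\|_0^2\lesssim\gamma s\lesssim\delta$. ∎

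## III. Results

We begin with the shape of the cloud. Define

$$
I_\eta(x,s)=\int\frac{d\zeta}{\sqrt\pi}\,e^{-\zeta^2}\left|\frac1s\int_0^1\sqrt{1-y^2}\,\exp\Big[iy^2\Big(\frac1{2s}+\sqrt2\,\eta\,e^{-\zeta^2}\Big)\Big]J_\kappa\Big(\frac{ry}{s}\Big)\,y\,dy\right|^2 . \tag{24}
$$

This equals $|U(s)A_{c\eta}|_0^2$. Each axial layer diffracts freely after passing through a diverging lens, whose strength is proportional to the density of that layer. For comparison, let $I_{\rm bal}=|U(s)v_0|_0^2$ be the image obtained by switching off the interaction at release.

**Theorem 1.** *The following hold in the limit (1).*

*(a) For any times with $s/\epsilon^2=2\mu t/\hbar\to\infty$, however large,*

$$
(1+s^2)\sup_x|I-I_\eta|\to0 . \tag{25}
$$

*If also $s\to0$, then uniformly in $x$,*

$$
I=(1-r^2)_+\,G_\kappa\Big(\frac{m\rho^2}{4\hbar t}\Big)+o(1),\qquad G_\kappa(X)=\frac{\pi X}2\big[J_{(\kappa-1)/2}^2(X)+J_{(\kappa+1)/2}^2(X)\big]. \tag{26}
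$$

*(b) Uniformly for $s\ge0$,*

$$
\rho_{\rm rms}^2\simeq R^2\big[\tfrac13+4(\kappa^2+\tfrac13)Ls^2\big]. \tag{27}
$$

*(c) One has $\sup_{x,s}(1+s^2)|I-I_{\rm bal}|\lesssim\delta\ln\lambda$. The left side tends to zero if and only if $\eta=0$.*

The factor $1+s^2$ compensates for the decay of the peak density.

*Proof.* (a) By passing to subsequences, we may assume that $s$ is bounded away from zero or tends to zero.

In the first case put $s_2=L^{-3}$ and $A=A_{c\eta}$. At time $s_2$, Eqs. (19)–(21) and the tail bound in (11) give, in the norm $\|\cdot\|_2$,

$$
\mathcal Jv=xv+o(1)=xV+o(1)=xA+o(1)=\mathcal JU(s_2)A+o(1).
$$

By (4) and (23), $\int_{s_2}^\infty\gamma\|v\|_\infty^2\to0$. Duhamel's formula therefore gives

$$
\|\mathcal J[v(s)-S(s,s_2)U(s_2)A]\|_2\to0
$$

uniformly for $s\ge s_2$. Equation (6) turns this into (25).

In the second case use (22), and put $F=V(s_1)-A_{\Gamma(s_1)}$. Choose $K\to\infty$ with $K^2\epsilon^2/s\to0$. By (19), $\vartheta=\sup_{r\ge K\epsilon}|F|_1\to0$. Split $F$ smoothly into three parts and apply one of the bounds (8) to each.

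- The part with $r\le2K\epsilon$ has $\|xF\|_2/s\lesssim K^2\epsilon^2/s$.
- The part with $K\epsilon\le r\le1/2$ has $k\|\Pi_kF\|_2\lesssim\sum_\tau\min(\vartheta k\tau,1/k\tau)\lesssim\sqrt\vartheta$.
- The part with $r\ge1/4$ has vanishing radial variation. Indeed, for fixed small $\tau$, the regions $|1-r|<\tau$ and $r>1/\tau$ contribute $O(\sqrt\tau)$, by (11) and the explicit form of $A_\Gamma$. Elsewhere $\|\nabla F\|_2\to0$ by interpolation.

Hence $I=|U(s-s_1)A_{\Gamma(s_1)}|_0^2+o(1)$. For bounded $\Gamma$ the profiles $A_\Gamma$ form a compact family in the variation norm, so (9) holds uniformly over them. Since $G_\kappa=|P_\kappa|^2$ and $s_1/s\to0$, both $I$ and $I_\eta$ have the form (26).

(b) Let $Q=\|xv\|_0^2$. The transverse virial identity for Eq. (2) is

$$
Q''=2\|\nabla v\|_0^2+2\gamma\int|v|^4,\qquad Q'(0)=0 .
$$

By (4), (20) and (23), the last term has a bounded integral over $s\ge0$. Lemma 4 then gives

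$$
Q=Q(0)+[\|\nabla v_0\|_0^2+o(L)]s^2+O(s).
$$

Lemma 2 gives $Q(0)\to\pi/6$ and $\|v_0\|_0^2\to\pi/2$. Now use (15) and $s\le L^{-1/2}(1+Ls^2)$.

(c) Put $F=v-S(s,0)v_0$. Duhamel's formula and (20) give

$$
\|F\|_B+\|\mathcal JF\|_2\lesssim\int_0^\infty\gamma\|v\|_\infty^2\lesssim\delta\ln\Lambda\le2\delta\ln\lambda .
$$

The stated bound follows from (6), and $\delta\ln\lambda\to\eta/2$.

For the converse, $\|x(v_0-A_0)\|_2\to0$ shows that $I_{\rm bal}$ obeys (25) with $I_0$ for $s\ge1$. Let $s\to\infty$ in (24) at fixed $k=r/s$. The coefficient of $k^{2\kappa}$ in $s^2I_\eta$ is proportional to the average over $\zeta$ of

$$
\Big|\int_0^1\sqrt{1-y^2}\;y^{\kappa+1}\exp\big(i\sqrt2\,\eta e^{-\zeta^2}y^2\big)\,dy\Big|^2 .
$$

By the triangle inequality, this is strictly smaller for $\eta>0$ than for $\eta=0$. ∎

The convergence is uniform in space, so it determines the peak density and the core radius. We define $\rho_c$ from the column density, as in Ref. [2].

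**Theorem 2.** *Let $\kappa=1$. The following hold in the limit (1).*

*(a) For $\hbar/\mu\ll t\ll T$, with $c_1\approx1.141$,*

$$
\rho_c\simeq c_1\sqrt{\frac{\hbar t}{m}},\qquad\frac{\rho_c}{\rho_{\rm rms}}\simeq c_1\sqrt{\frac{3s}{1+16Ls^2}} . \tag{28}
$$

*(b) The largest ratio over the whole expansion, and the time at which it occurs, are*

$$
\sup_{t\ge0}\frac{\rho_c}{\rho_{\rm rms}}\simeq\frac{c_1\sqrt{3/8}}{L^{1/4}}\approx\frac{0.699}{L^{1/4}},\qquad t_{\max}\simeq\frac{\mu}{2\hbar\omega_\rho^2\sqrt L}. \tag{29}
$$

*(c) If $t/T$ is bounded away from zero, the ratio lies between two positive multiples of $L^{-1/2}$. For $\eta=0$ and $t/T\to\infty$, with $k=r/s$ and $c_2\approx1.100$,*

$$
s^2I\to\frac{\pi^2}{4k^2}J_1^4(k/2),\qquad\frac{\rho_c}{\rho_{\rm rms}}\simeq\frac{\sqrt3\,c_2}{4\sqrt L}\approx\frac{0.476}{\sqrt L}. \tag{30}
$$

*Proof.* (a) We have $G_1'=\frac\pi2(J_0^2-J_1^2)$. Thus $G_1$ increases strictly up to the first root $X_1\approx1.4347$ of $J_0=J_1$, where $G_1\approx1.3533$.

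This is the global maximum. To see it, put $f=\sqrt XJ_0$. By Bessel's equation, $f^2+f'^2/[1+(2X)^{-2}]$ increases to $2/\pi$. At a critical point of $G_1$ one has $G_1=\pi f^2$ and $|f'|\ge[1-(2X)^{-1}]|f|$. The later maxima all have $X>3.8$, and so lie below $1.15$.

By (26), the peak of $I$ tends to $G_1(X_1)$. It follows that $m\rho_c^2/4\hbar t$ tends to the first root $X_c\approx0.3254$ of $G_1(X)=G_1(X_1)/e$. Hence $c_1=2\sqrt{X_c}$, and (27) gives the ratio.

(c) As functions of $k$, the profiles $s^2I_\eta$ are continuous, not identically zero, and vanish at $k=0$ and at infinity. They depend continuously on $1/s\ge0$ in the supremum norm. By compactness and (25), $\rho_c/(Rs)$ is bounded above and away from zero. With (27), this proves the first claim.

For $\eta=0$, comparison of power series gives

$$
\int_0^1\sqrt{1-y^2}\,J_1(ky)\,y\,dy=\frac{\pi}{2k}J_1^2(k/2).
$$

This function increases strictly to its global maximum at $k\approx2.713$, the first positive root of $kJ_0(k/2)=3J_1(k/2)$. Its square first reaches $e^{-1}$ of the peak at $k=c_2\approx1.100$.

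(b) The right side of (28) is largest at $s=1/(4\sqrt L)$, which lies in its range of validity and gives (29). By part (c), times with $s$ bounded away from zero give a smaller ratio.

It remains to exclude the first instants, $s\le\epsilon$. For $r\ge1/L$, Lemma 3 gives $|d|_1^2\lesssim\|d\|_2\|\nabla d\|_2/r\to0$, so $I=(1-r^2)_++o(1)$ there. Either the peak lies in $r\le1/L$, or its height is $1+o(1)$. In both cases $\rho_c\le R/L$. ∎

Two published results provide checks. For $\kappa=1$, Eq. (15) corresponds to a transverse kinetic energy of $\frac43(\hbar\omega_\rho)^2L/\mu$ per atom. This agrees with the leading logarithm of the vortex and surface energies in Eq. (16) of Ref. [1].

The second check concerns the rings. Equation (26) places the first bright ring at $\rho=2(X\hbar t/m)^{1/2}$, where $X$ is the first positive root of $J_{(\kappa-1)/2}=J_{(\kappa+1)/2}$. For $\kappa=1,2,3$ the roots are $1.435$, $2.043$ and $2.630$. For sodium this gives $\rho/\sqrt t=3.98$, $4.75$ and $5.39\ \mu{\rm m}/{\rm ms}^{1/2}$. The ballistic simulations of Ref. [5] were fitted with $3.9$, $4.7$ and $5.4$.

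To express the results in terms of the atom number, we use $\|v_0\|_0^2\to\pi/2$. It gives

$$
N\simeq\sqrt{\frac\pi8}\,\frac{a_z}{a}\Big(\frac{\mu}{\hbar\omega_\rho}\Big)^2,\qquad L\simeq\frac12\ln\frac{Na}{a_z}.
$$

At fixed $\omega_\rho t$ the ratio (28) therefore scales as $(Na/a_z)^{-1/4}$. A large, thin condensate does not come close to $0.282$ in a short time, and by (29) it never does. The weak dependence on $N$ expected in Ref. [2] does appear at the much later time $t_{\max}$, where it is only logarithmic. The decrease after $t_{\max}$ is caused by fast atoms from the core and the edge. These carry the energy (15) and dominate $\rho_{\rm rms}$ at long times.

These statements are asymptotic, and the constants in (29) and (30) are leading terms for large $L$. At realistic atom numbers $t_{\max}/T$ is not very small, so the core radius should be read from the full pattern (24). The regime $\mu\gtrsim\hbar\omega_z$, which includes the simulations of Ref. [2], is not covered, and neither is the case $\delta L\to\infty$. Within the limit (1), the optimum (29) does not depend on $\eta$. Once $\hbar\omega_z$ is of order $\mu L$, flattening the trap further changes the late-time image but leaves the best attainable ratio unchanged at leading order.
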